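# Springer's odd degree theorem for arbitrary odd covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an anisotropic nonsingular quadratic form over a semilocal ring, or more generally an LG ring, stays anisotropic over every finite locally free algebra of odd rank. In rank at least 3, neither flatness nor finiteness is needed: it suffices that the algebra be integral and have a point of odd degree in every fibre. The result extends to degenerate forms with geometrically irreducible reductions, and examples show that the hypotheses are sharp. As an application, we prove the unramified case of the Colliot-Thélène conjecture without assuming that 2 is invertible.

## 1. Introduction

Rings are commutative with 1. They need not be Noetherian, and 2 need not be invertible.

A quadratic form $q\colon M\to R$ is defined on a finitely generated projective module and has polar form $b(x,y)=q(x+y)-q(x)-q(y)$. It is *isotropic* if it has a unimodular zero. It is *nonsingular* if its radical $\{x: q(x)=0,\ b(x,\cdot)=0\}$ vanishes after base change to any field. We write $\mathbb H$ for the hyperbolic plane $xy$.

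A ring $R$ is an *LG ring* if every polynomial in $R[T_1,\dots,T_n]$ that takes a nonzero value over each field $R/\mathfrak m$ takes a unit value over $R$. Examples are semilocal rings, zero-dimensional rings and the ring of all algebraic integers [EG, GN2].

### Previous results

Springer [Sp] proved that isotropy descends along field extensions of odd degree. This holds for all quadratic forms in all characteristics [EKM, Cor. 18.5]. Versions over local and semilocal domains are due to Panin–Rehmann [PR] and Panin–Pimenov [PP1]. The strongest results I know are the following, all for nonsingular forms.

* Gille and Neher [GN1, Thm. 2.1] proved descent for $R$ semilocal and $S$ finite locally free of odd rank, provided $S$ is **étale or generated by one element**.
* They later extended the one-generator case to LG rings [GN3, Thm. 9.1]. This also covers $S$ when $S\otimes_RT$ has one generator over $R$ for some finite locally free $T$ of odd rank.
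* Tursunbaev [Tu, Prop. 3.2] proved descent along projective **local complete intersection** morphisms of virtual relative dimension 0 and odd generic degree, over semilocal domains with $2\in R^\times$.

Every finite algebra covered by these statements is a local complete intersection over $R$. They do not cover, for instance, cubic algebras with a fibre $k[x,y]/(x,y)^2$.

### New results

**Definition.** An integral $R$-algebra $S$ is an *odd cover* if every prime $\mathfrak p$ of $R$ lies under a prime $\mathfrak q$ of $S$ with $[\kappa(\mathfrak q):\kappa(\mathfrak p)]$ finite and odd.

**Theorem A.** *Let $R$ be an LG ring, $q$ a nonsingular quadratic form over $R$, and $S$ an $R$-algebra. Assume one of the following.*

1. *$S$ is finite locally free of odd rank.*
2. *$R$ is an integrally closed domain, $S\supset R$ is a domain integral over $R$, and $[\operatorname{Frac}S:\operatorname{Frac}R]$ is odd.*
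3. *$S$ is an odd cover and $q$ has rank at least $3$.*

*If $q_S$ is isotropic, then $q$ is isotropic.*

Case 1 removes the hypothesis "étale or generated by one element" from [GN1]. All three cases rest on a theorem in which nonsingularity is replaced by a much weaker condition:

> **(I)** For every maximal ideal $\mathfrak m$, the form $q$ is not a product of two linear forms over an algebraic closure of $R/\mathfrak m$.

The zero form counts as such a product. Nonsingular forms of rank at least 3 satisfy (I), and so does their orthogonal sum with any form.

**Theorem B.** *Let $R$ be an LG ring, $S$ an odd cover of $R$, and $q$ a quadratic form over $R$ satisfying* (I). *If $q_S$ has $\mathbb H$ as an orthogonal summand, then so does $q$.*

Section 7 shows that oddness is the optimal condition on a finite cover, and that (I) cannot be dropped even for cubic étale algebras over regular local rings.

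Allowing nonflat covers has an application to the Colliot-Thélène conjecture [CT]. It asserts that a nonsingular form over a regular semilocal domain with $2\in R^\times$ is isotropic if it is isotropic over the fraction field. Rings containing a field were treated by Panin and Panin–Pimenov [Pa, PP1, PP2]; the last of these papers includes characteristic 2 with infinite residue fields. Panin and Gaidai-Turlov [PG] proved the unramified mixed characteristic case, and Tursunbaev [Tu] the general case. Both assume $2\in R^\times$.

Below, *geometrically regular* means flat with geometrically regular fibres.

**Theorem C.** *Let $R$ be a Noetherian semilocal domain that is geometrically regular over a Dedekind domain or field $D$. Let $q$ be a quadratic form over $R$ with a nontrivial zero over $\operatorname{Frac}R$.*

1. *If $q$ is nonsingular, then $q$ is isotropic.*
2. *If $q$ satisfies* (I) *and the projective $R$-scheme $\{q=0\}$ is geometrically regular over $D$, then $q$ has $\mathbb H$ as an orthogonal summand.*

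Part 1 is new in mixed characteristic $(0,2)$. It applies to every unramified regular local ring, for example $\mathbb Z_2[[x_1,\dots,x_d]]$. Part 2 extends the statement to degenerate forms. I do not settle the ramified case in residue characteristic 2.

Sections 2 and 3 adapt known arguments to degenerate forms. The main new step is Section 4. There we pass to a minimal counterexample, and use a conductor to move an isotropic vector into a subring of $S$ built from one-generator extensions.

## 2. Lifting isotropic vectors

We use three facts about an LG ring $A$.

* **(LG1)** Every integral $A$-algebra is LG.
* **(LG2)** The map $A^\times\to(A/J)^\times$ is surjective for every ideal $J$.
* **(LG3)** Finitely generated projective $A$-modules of constant rank are free.

Fact (LG3) is [EG, Thm. 2.10], and (LG1) for integral extensions is [EG, Cor. 2.3]. For quotients, suppose the values of a polynomial $F$ over $A$ generate the unit ideal modulo $J$. Then they generate $A$ together with some $c\in J$, so $F+cT_0$ takes a unit value, where $T_0$ is a new variable. This proves (LG1) for $A/J$. The case of constant $F$ proves (LG2).

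After decomposing $R$ as a finite product, we may assume in Theorems A and B that $M$ is free. For an $R$-algebra $A$, put
$$X(A)=\{v\in M_A:\ q(v)=0,\ b(v,M_A)=A\}.$$
For the zero ring this set is a point.

If $e\in X(A)$ and $b(e,w)=1$, put $f=w-q(w)e$. Then $(e,f)$ is a *hyperbolic pair*: $q(e)=q(f)=0$ and $b(e,f)=1$. It gives a decomposition
$$M_A=(Ae\oplus Af)\perp M_0 .$$
Thus $X(A)\ne\emptyset$ exactly when $q_A$ has $\mathbb H$ as an orthogonal summand. If $q$ is nonsingular, $X(A)$ is the set of unimodular zeros, as one checks modulo maximal ideals.

Nonemptiness of $X(A)$ means that the equations $q(v)=0$, $b(v,w)=1$ are solvable in $A$. So if it holds for a filtered colimit of algebras, it holds for one of them. Also, (I) passes to integral $R$-algebras, because their maximal ideals contract to maximal ideals.

For $y\in M_0$, the Eichler transformation
$$E_{e,y}(x)=x+b(x,e)\,y-b(x,y)\,e-q(y)\,b(x,e)\,e$$
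is an isometry with inverse $E_{e,-y}$. It sends $f$ to $f+y-q(y)e$. Define $E_{f,y}$ symmetrically. The zeros $w$ of $q$ with $b(w,f)=1$ are exactly the vectors $E_{f,y}(e)=e+y-q(y)f$.

For nonsingular forms, the next lemma is a version of the conjugacy theorem for parabolic subgroups ([SGA3, XXVI.5.2], [GN2]), which plays the same role in [GN1].

**Lemma 2.1.** *Let $A$ be LG, let $q$ be a form over $A$ satisfying* (I), *and let $(e,f)$ be a hyperbolic pair with complement $M_0$. Then*
$$X(A)=\{\lambda\,E_{e,y}E_{f,y'}(e):\ \lambda\in A^\times,\ y,y'\in M_0\}.$$

*Proof.* The right side is contained in $X(A)$. Conversely, let $v=\alpha e+\beta f+v_0\in X(A)$ with $v_0\in M_0$. Consider the polynomial function on $M_0$ given by
$$F(y)=b\bigl(v,E_{e,y}(f)\bigr)=\alpha+b(v_0,y)-\beta q(y).$$

Suppose that $F$ vanishes at every point of $M_0\otimes k$, where $k=A/\mathfrak m$, and compute over $k$. Taking $y=0$ gives $\alpha=0$. If $\beta=0$, then $b(v,\cdot)=0$, contrary to $v\in X(A)$. If $\beta\ne0$, then $q(y)=\beta^{-1}b(v_0,y)$ is additive on $M_0\otimes k$. So $b$ vanishes on that space, and by the same formula so does $q$. Then $q_k$ is a product of two linear forms, contrary to (I).

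Write $y$ in terms of finitely many generators of $M_0$ and apply the LG property. We obtain $y$ such that $\lambda=F(y)$ is a unit. The vector $w=\lambda^{-1}E_{e,y}^{-1}(v)$ is a zero of $q$ with $b(w,f)=1$, so it equals $E_{f,y'}(e)$ for some $y'$. ∎

**Corollary 2.2 (lifting).** *Let $A$ be LG, let $q$ satisfy* (I) *over $A$, and assume $X(A)\neq\emptyset$. Then $X(A)\to X(A/J)$ is surjective for every ideal $J$.*

*Proof.* Fix a hyperbolic pair over $A$. Apply Lemma 2.1 over $A/J$ and lift $y$, $y'$ and $\lambda$, using (LG2). ∎

**Corollary 2.3 (general position).** *Let $R$ be LG, let $q$ satisfy* (I), *and let $S$ be a finite free $R$-algebra with $X(S)\ne\emptyset$. Let $\Phi$ be a polynomial over $R$ on the free $R$-module $M_S\oplus M$. Suppose that, for each maximal ideal $\mathfrak m$, it takes a nonzero value on $X(S/\mathfrak mS)\times M/\mathfrak mM$. Then it takes a unit value on $X(S)\times M$.*

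*Proof.* Fix a hyperbolic pair $(e,f)$ over $S$. Consider
$$N_{S/R}(\lambda)\cdot\Phi\bigl(\lambda E_{e,y}E_{f,y'}(e),\,w\bigr),\qquad \lambda\in S,\quad y,y'\in M_0,\quad w\in M.$$
Once $R$-module generators are chosen, this is a polynomial over $R$. By Lemma 2.1 over $S/\mathfrak mS$, it takes a nonzero value modulo each $\mathfrak m$. So it takes a unit value, and at such a point $\lambda\in S^\times$. ∎

## 3. Algebras with one generator

For nonsingular forms the following is [GN3, Thm. 9.1]. The proof follows the degree-lowering method of [Sp, PR, GN1].

**Proposition 3.1.** *Let $R$ be LG, let $q$ satisfy* (I), *and let $S=R[t]/(P)$ with $P$ monic of odd degree $d$. If $X(S)\neq\emptyset$, then $X(R)\ne\emptyset$.*

*Proof.* We use induction on $d$ and may assume $d\ge3$. For $v\in M_S$, let $v(t)=\sum_{j<d}v_jt^j\in M[t]$ be its representative of degree less than $d$. Put
$$\Phi(v,w)=q(v_{d-1})\cdot\operatorname{Res}\bigl(q(v(t)),\,b(v(t),w)\bigr),$$
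where the resultant is taken with formal degrees $2d-2$ and $d-1$. We check the hypothesis of Corollary 2.3 over $k=R/\mathfrak m$.

First, $X(k)\neq\emptyset$. Indeed, $P$ has an irreducible factor of odd degree over $k$, so $X(L)\ne\emptyset$ for a field extension $L/k$ of odd degree. An element of $X(L)$ gives a nontrivial zero over $L$ of the form induced on $M_k/\operatorname{rad}(q_k)$. By Springer's theorem for fields, $q_k$ has a zero outside its radical. Such a zero lies in $X(k)$.

Choose a hyperbolic pair $(e,f)$ over $k$. By (I), its complement contains a vector $y$ with $a=q(y)\ne0$. Let $r(t)$ be the remainder of $t^{2d-2}$ modulo $P$, and set
$$v(t)=e-a\,r(t)f+t^{d-1}y .$$
Then $q(v(t))=a(t^{2d-2}-r(t))$ is divisible by $P$. Moreover $q(v_{d-1})=a$ and $b(v(t),f)=1$. Hence $v\in X(S/\mathfrak mS)$ and $\Phi(v,f)\ne0$.

Corollary 2.3 now gives $v\in X(S)$ and $w\in M$ with $\Phi(v,w)\in R^\times$. Thus $q(v(t))=uPP_1$, with $u\in R^\times$ and $P_1$ monic of degree $d-2$. The resultant of two polynomials lies in the ideal they generate, so $b(v(t),w)$ is a unit modulo $P_1$. Therefore $X(R[t]/(P_1))\neq\emptyset$, and induction applies. ∎

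## 4. Proof of Theorem B

Suppose that $X(S)\neq\emptyset$ and $X(R)=\emptyset$.

The set of ideals $J$ with $X(R/J)=\emptyset$ is closed under unions of chains, by the remark on filtered colimits. By Zorn's lemma it has a maximal element $J$. Replace $R$ and $S$ by $R/J$ and $S/JS$. All hypotheses are preserved, $R\neq0$, and now
$$X(R/cR)\ne\emptyset\quad\text{for every nonzero }c\in R.\tag{$*$}$$

**Step 1: $R$ is reduced.** Suppose $c\ne0$ and $c^2=0$. By $(*)$ there are $v,w\in M$ with $q(v)\in cR$ and $b(v,w)\in1+cR$. Rescale $w$ so that $b(v,w)=1$, and put $v'=v-q(v)w$. Then
$$q(v')=q(v)^2q(w)=0,\qquad b(v',w)=1-2q(v)q(w)\in R^\times .$$
So $v'\in X(R)$, a contradiction.

**Step 2: $R$ is a domain.** Suppose $ac=0$ with $a,c\ne0$. The ideal $aR\cap cR$ has square zero, so it vanishes.

Choose $v_1\in M$ whose class lies in $X(R/aR)$. By $(*)$ and Corollary 2.2 over $R/cR$, there is $v_2\in M$ whose class lies in $X(R/cR)$, with $v_2\equiv v_1$ modulo $(a,c)$. Write $v_2-v_1=ax+cx'$, and put
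$$v=v_1+ax=v_2-cx'.$$
Then $q(v)\in aR\cap cR=0$. Every maximal ideal contains $a$ or $c$, so $b(v,M)=R$. Hence $v\in X(R)$, a contradiction.

**Step 3: a subring of $S$.** Let $K=\operatorname{Frac}R$. Since $S$ is an odd cover, it has a prime $\mathfrak q$ over $(0)$ whose residue field has odd degree over $K$. The set $X(S/\mathfrak q)$ is nonempty, so $X(S')\neq\emptyset$ for some finitely generated $R$-subalgebra $S'\subset S/\mathfrak q$. This $S'$ is a domain, it is finite over $R$, and $L=\operatorname{Frac}S'$ has odd degree over $K$.

We construct subrings
$$R=T_0\subset T_1\subset\dots\subset T_r=T\subset S',\qquad T_{i+1}\cong T_i[t]/(P_i),$$
with each $P_i$ monic of odd degree and $\operatorname{Frac}T=L$.

Suppose $K_i=\operatorname{Frac}T_i$ is not $L$, and choose $\theta\in S'\setminus K_i$. After multiplying $\theta$ by a suitable nonzero element of $T_i$, we may assume that its minimal polynomial $P_i$ over $K_i$ lies in $T_i[t]$. Its degree divides $[L:K]$, so it is odd. Division by $P_i$ shows that $T_{i+1}:=T_i[\theta]$ is isomorphic to $T_i[t]/(P_i)$. The process stops because $[L:K]$ is finite.

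Since $T\otimes_RK=L=S'\otimes_RK$, the finitely generated $R$-module $S'/T$ is torsion. Choose a nonzero $c\in R$ with
$$cS'\subset T .$$

**Step 4: moving the vector into $T$.** By $(*)$, choose $u\in M$ whose class lies in $X(R/cR)$. Its image modulo $cS'$ lies in $X(S'/cS')$. The ring $S'$ is LG, $q_{S'}$ satisfies (I), and $X(S')\neq\emptyset$. So Corollary 2.2 gives
$$v\in X(S'),\qquad v\equiv u\pmod{cS'}.$$

The coordinates of $v$ lie in $R+cS'\subset T$. Thus $v\in M_T$ and $q(v)=0$. The ideal $b(v,M_T)$ of $T$ generates the unit ideal of the integral extension $S'$. By lying over, it equals $T$. Hence $v\in X(T)$.

Each $T_i$ is LG, and $q_{T_i}$ satisfies (I). Applying Proposition 3.1 down the tower gives $X(R)\neq\emptyset$. This contradiction proves Theorem B. ∎

## 5. Proof of Theorem A, and consequences

**Lemma 5.1.** *A finite $R$-algebra $S$ is an odd cover in each of the following cases.*

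1. *$S$ is locally free of odd rank.*
2. *$R$ is an integrally closed domain, $S\supset R$ is a domain, and $[\operatorname{Frac}S:\operatorname{Frac}R]$ is odd.*

*Proof.* (1) The odd number $\dim_{\kappa(\mathfrak p)}S\otimes\kappa(\mathfrak p)$ is an integer combination of the residue degrees of the primes over $\mathfrak p$.

(2) Localize so that $\mathfrak p$ is the only maximal ideal of $R$, and put $k=R/\mathfrak p$. Let $\mathfrak q_1,\dots,\mathfrak q_r$ be the maximal ideals of $S$, and suppose that every $[S/\mathfrak q_i:k]$ is even.

A field extension of even degree contains an element of even degree. If the separable degree is even, take a primitive element of the maximal separable subextension. Otherwise the characteristic is 2, and any inseparable element will do.

By the Chinese remainder theorem, some $\theta\in S$ has even degree over $k$ modulo every $\mathfrak q_i$. Its minimal polynomial $P$ over $\operatorname{Frac}R$ has odd degree. It lies in $R[t]$ because $R$ is integrally closed, so $R[\theta]\cong R[t]/(P)$. An irreducible factor of odd degree of $P$ over $k$ defines a maximal ideal of $R[\theta]$. Some $\mathfrak q_i$ lies over this ideal, and $\theta$ has odd degree modulo that $\mathfrak q_i$. This is a contradiction. ∎

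**Proof of Theorem A.** We may assume that $R\ne0$ and that $M$ is free. In case 2, replace $S$ by a finite subalgebra over which $q$ is isotropic. By Lemma 5.1, $S$ is now an odd cover in all three cases, so Theorem B settles rank at least 3. A nonsingular form of rank at most 1 is not isotropic over a nonzero ring.

It remains to treat rank 2 in cases 1 and 2; case 1 is also [GN1, Lemma 2.2]. Here the projective quadric is $\operatorname{Spec}E$ for a quadratic étale $R$-algebra $E$, and isotropy over $S$ gives a homomorphism $E\to S$. By (LG3) it suffices to find a section of $\operatorname{Spec}E\to\operatorname{Spec}R$.

In case 1, $S$ is finite locally free over $E$, because $E$ is étale. Its ranks at the two points of a geometric fibre have odd sum. So the open and closed subscheme of $\operatorname{Spec}E$ on which this rank is odd maps isomorphically to $\operatorname{Spec}R$.

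In case 2, the image of $E$ in $\operatorname{Frac}S$ generates an extension of $\operatorname{Frac}R$ of odd degree at most 2. So this image lies in $\operatorname{Frac}R$. It is integral over $R$, hence equal to $R$. ∎

**Corollary 5.2.** *In cases 1 and 2 of Theorem A, if $\mathbb H^r$ is an orthogonal summand of $q_S$, then it is an orthogonal summand of $q$.*

*Proof.* We may assume that $R\neq0$, that $q$ has constant rank, and that $r\ge1$. Theorem A gives $q\cong\mathbb H\perp q'$ with $q'$ nonsingular. If $r\geq2$, then $q$ satisfies (I), and by Lemma 2.1 the isometries of $q_S$ act transitively on the lines $Se$ with $e\in X(S)$. The complement of a hyperbolic pair $(e,f)$ is isometric to $e^\perp/Se$, so it is unique up to isometry. Thus $q'_S$ has $\mathbb H^{r-1}$ as a summand, and we conclude by induction. ∎

The corresponding result on represented values in [GN1] concerns units only. Since Theorem B allows degenerate forms, we can treat all elements.

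**Corollary 5.3.** *Let $S$ be an odd cover of an LG ring $R$. Let $q$ have rank at least $3$ and perfect polar form, and let $a\in R$ be arbitrary. If $a$ is the value of a unimodular vector over $S$, then it is so over $R$.*

*Proof.* The form $q'=q\perp\langle-a\rangle$ satisfies (I); write $X'$ for its functor. If $q(v)=a$ with $v\in M_S$ unimodular, then $(v,1)\in X'(S)$. So $X'(R)\ne\emptyset$ by Theorem B.

Let $k=R/\mathfrak m$ and $(x,z)\in X'(k)$. Then $x\neq0$, since otherwise $az=0$ and $(0,z)$ is orthogonal to everything. If $z=0$, then $q_k$ has a hyperbolic pair $(e,f)$, and $(e+af,1)\in X'(k)$. In either case $X'(k)$ contains a point with $x\ne0$ and $z\ne0$.

Apply Corollary 2.3, for the algebra $R$ itself, to the polynomial $z\,b(x,w)$. We obtain $(x,z)\in X'(R)$ with $z$ a unit and $x$ unimodular. Then $q(z^{-1}x)=a$. ∎

## 6. Proof of Theorem C

Combining a moving lemma with Springer's theorem is Panin's strategy [Pa]. Theorem B lets us use any finite multisection, however singular. Chow's classical projection argument [Ro] is therefore enough, and no alterations are needed. We give that argument in full, since our base is not a field.

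The ring $R$ is regular, hence integrally closed. Part 1 is vacuous in rank at most 1, and in rank 2 it follows from integral closedness as in Section 5. In higher rank it follows from part 2, because the quadric is then smooth over $R$. We prove part 2, with $M=R^{n+2}$ and $n\geq1$.

### 6.1. Reduction to a smooth model

By Popescu's theorem [St, Tag 07GC], $R$ is a filtered colimit of smooth $D$-algebras. So $q$ and a nontrivial zero of $q$ are defined over a smooth $D$-algebra $A$ mapping to $R$. Passing to a connected component, we may assume that $A$ is a domain.

Put $B=\operatorname{Spec}A$ and $W=\{q=0\}\subset\mathbb P^{n+1}_B$. Let $x_1,\dots,x_r\in B$ be the images of the closed points of $\operatorname{Spec}R$, and let $s_i\in\operatorname{Spec}D$ be the image of $x_i$.

We claim that $W$ is smooth over $D$ along each fibre $W_{x_i}$. Let $k'/\kappa(s_i)$ be finite, and let $w$ be a point of $W\otimes_Dk'$ over $x_i$. It is the image of a point $w'$ of $W_R\otimes_Dk'$. Both $\mathbb P^{n+1}_R\otimes_Dk'$ and its hypersurface $W_R\otimes_Dk'$ are regular, and the local equation given by $q$ is nonzero by (I). So this equation is not in the square of the maximal ideal at $w'$. It is therefore not in the square of the maximal ideal of $\mathbb P^{n+1}_B\otimes_Dk'$ at $w$. Since $\mathbb P^{n+1}_B$ is smooth over $D$, the claim follows.

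Being geometrically a product of two linear forms is a closed condition on $B$, and $W\to B$ is proper. After shrinking $B$ around the $x_i$, we may thus assume that

> $W$ is smooth over $D$, and all fibres of $W\to B$ are geometrically integral quadrics.

It suffices to prove $X(R_0)\neq\emptyset$, where $R_0$ is the semilocal ring of $B$ at the $x_i$. Specializing $x_i$ only strengthens this assertion, so we may assume that $x_i$ is closed in $B_{s_i}$. We may also replace $D$ by its semilocalization at the $s_i$.

Finally, we may assume that all residue fields of $D$ are infinite, by the device of [Tu, Lemma 3.1]. Let $D(t)$ be the localization of $D[t]$ at the primitive polynomials. Base change to $D(t)$ preserves the situation and replaces $R_0$ by $R_0(t)$. If $X(R_0(t))\ne\emptyset$, then $X(R_0[t,1/g])\ne\emptyset$ for some $g$ that is nonzero modulo every maximal ideal. Take an odd integer $d>\deg g$. Choose a monic $P$ of degree $d$ that, modulo each maximal ideal, equals $1$ plus a multiple of $g$. Then $g$ is a unit in $R_0[t]/(P)$, and Proposition 3.1 gives $X(R_0)\ne\emptyset$.

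### 6.2. Moving a multisection

Let $K=\operatorname{Frac}A$, let $m$ be the relative dimension of $B$ over $D$, and put $N=m+n$. A *multisection* is the closure $Z\subset W$ of a closed point $z$ of $W_K$. Its *degree* is $[\kappa(z):K]$. By properness it meets every fibre of $W\to B$. By hypothesis there is a multisection of degree 1.

Let $\mathcal F$ consist of the following sets $F$, each with an integer $\epsilon_F$:

* the fibres $W_{x_i}$, with $\epsilon_F=0$;
* the nonsmooth loci of these fibres, with $\epsilon_F=-1$.

Each $F$ is closed in a fibre $W_s$ over $\operatorname{Spec}D$, and $\dim F\le n+\epsilon_F$. We use the convention $\dim\emptyset=-1$.

**Lemma 6.1.** *For every multisection $Z$ of odd degree, there is a multisection $Z'$ of odd degree such that*
$$\dim(Z'\cap F)\le\max\{\epsilon_F,\ \dim(Z\cap F)-1\}\qquad\text{for all }F\in\mathcal F .$$

*Proof.* Embed $B$ in an affine space over $D$. The Segre embedding then gives an immersion $W\subset\mathbb P^\ell_D$ whose hyperplane class $h$ restricts to the hyperplane class of the quadric $W_K$. The closures $\overline W$ and $\overline Z$ in $\mathbb P^\ell_D$ are integral, projective and flat over $D$. Their fibres therefore have dimensions $N$ and $m$.

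*Choice of a projection.* We choose linear forms $l_0,\dots,l_N$ over $D$ with three properties.

**(a)** They have no common zero on $\overline W$. So they define a finite morphism $\pi\colon\overline W\to\mathbb P^N_D$.

**(b)** For each $F\in\mathcal F$, the map $\pi$ is étale at some point of every irreducible component of $Z\cap F$.

**(c)** For each $F\in\mathcal F$, with $F\subset W_s$, the set
$$\Gamma_F=\{(y,y')\in (F\times_s\overline Z_s)\setminus\text{diagonal}:\ \pi(y)=\pi(y')\}$$
has dimension at most $\epsilon_F$.

Over each point $s\in\operatorname{Spec}D$, these conditions hold on a dense open subset of the affine space of tuples $(l_j)$. For (a), this is because $\dim\overline W_s=N$. For (b), fix a closed point of each component. The variety $W_s$ is smooth of dimension $N$ there, so a general projection has bijective differential.

For (c), fix distinct geometric points $y,y'$. The condition that the vectors $(l_j(y))_j$ and $(l_j(y'))_j$ be linearly dependent has codimension $N$ in the space of tuples. So a general tuple satisfies
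$$\dim\Gamma_F\le (n+\epsilon_F)+m-N=\epsilon_F .$$

The set $\operatorname{Spec}D$ is finite and its residue fields are infinite. The Chinese remainder theorem gives a tuple over $D$ that works at all closed points. If $D$ is not a field, the coset of this tuple modulo the Jacobson radical is Zariski dense in the generic fibre. So the conditions at the generic point can be met as well.

*The residual multisection.* Give $V=\pi(\overline Z)$ its reduced structure, and let $C=W\cap\pi^{-1}(V)$ be the scheme-theoretic preimage. Let $\eta$ be the generic point of $\operatorname{Spec}D$. The map $W_\eta\to\mathbb P^N_\eta$ is quasi-finite between smooth varieties of dimension $N$, so it is flat. Since $V_\eta$ has codimension $n$, flat pullback gives
$$[C_\eta]=\deg(V_\eta)\,h^n\quad\text{in } CH^n(W_\eta).$$
Restricting to the quadric $W_K$, we see that the zero-cycle $[C_K]$ has even degree $2\deg V_\eta$.

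By (b), $\pi$ is étale at the generic point $z$ of $Z$. So $C$ is reduced at $z$, and $z$ occurs in $[C_K]$ with multiplicity 1. Since $z$ has odd degree, $C_K$ contains another point $z'\ne z$ of odd degree. Let $Z'$ be its closure in $W$.

*The dimension estimate.* Put $Y=W\times_{\mathbb P^N_D}\overline Z$. The projection $Y\to W$ is finite with image $C$. Let $\Delta\cong Z$ be the diagonal in $Y$. Choose $\xi\in Y$ over $z'$, and let $Y'$ be its closure. Then $Y'$ maps onto $Z'$. Also $\xi\notin\Delta$, because $z'\notin Z$.

Let $y\in Z'\cap F$, and choose $\tilde y\in Y'$ over $y$. If $\tilde y\notin\Delta$, then $\tilde y\in\Gamma_F$. If $\tilde y\in\Delta$, then $y\in Z\cap F$, and $\pi$ is not étale at $y$. Indeed, otherwise $\Delta$ would contain an open neighbourhood of $\tilde y$ in $Y$, and hence would contain $\xi$.

So $Z'\cap F$ lies in the union of the image of $\Gamma_F$ and the set of points of $Z\cap F$ at which $\pi$ is not étale. The estimate follows from (b) and (c). ∎

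### 6.3. End of the proof

Start from a multisection of degree 1 and apply Lemma 6.1 repeatedly. We obtain a multisection $Z$ of odd degree that meets each $W_{x_i}$ in finitely many points, all of them smooth points of that fibre.

The scheme $Z\times_B\operatorname{Spec}R_0$ is proper over $R_0$ with finite closed fibres, so it is finite. It is therefore $\operatorname{Spec}S$ for a semilocal domain $S\supset R_0$, finite over $R_0$ and of odd generic degree.

The map $\operatorname{Spec}S\to W$ is given by a unimodular zero $v\in S^{n+2}$ of $q$. The closed points of $\operatorname{Spec}S$ map to smooth points of the fibres, so $b(v,\cdot)$ is nonzero modulo every maximal ideal. Thus $v\in X(S)$.

The ring $R_0$ is regular, so $S$ is an odd cover by Lemma 5.1(2). Theorem B gives $X(R_0)\ne\emptyset$. ∎

## 7. Sharpness

Finite odd covers are stable under base change. The next proposition shows that they are the only finite covers for which Theorem A(3) holds after every base change to an LG ring.

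**Proposition 7.1.** *Let $S$ be a finite $R$-algebra, surjective on spectra, that is not an odd cover. Then there are a field $F$ over $R$ and an anisotropic nonsingular $F$-form of rank at least $3$ that is isotropic over $S\otimes_RF$.*

*Proof.* Choose $\mathfrak p$ over which all residue degrees are even. Let $k$ be an algebraic extension of $\kappa(\mathfrak p)$ that is maximal among those whose finite subextensions all have odd degree. Then $k$ has no proper extension of odd degree, and the residue fields $L_1,\dots,L_r$ of $S\otimes_Rk$ are proper extensions of $k$. The absolute Galois group of $k$ is a pro-2 group, and $k$ is perfect unless it has characteristic 2. Hence each $L_i$ contains a quadratic extension $E_i$ of $k$.

We define a form $\varphi_i$ over $k(x)$. If $E_i/k$ is separable, take its norm form. Otherwise $E_i=k(\sqrt a)$ in characteristic 2, and we take $\psi\perp a\psi$, where $\psi(u,v)=u^2+uv+xv^2$. This form is anisotropic: for polynomials $(u,v)\neq(0,0)$, the leading coefficient of $\psi(u,v)$ is a nonzero square, whereas $a$ is not a square. In both cases $\varphi_i$ is anisotropic, has perfect polar form, and is isotropic over $E_i(x)$.

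Adjoin $2r$ further variables to obtain $F=k(x,t_1,t_1',\dots,t_r,t_r')$, and let $q$ be the orthogonal sum of all the forms $t_i\varphi_i$ and $t_i'\varphi_i$. On a nonzero polynomial vector, each summand has leading monomial equal to its own variable times a square. These monomials cannot cancel, so $q$ is anisotropic.

On the other hand, $q$ is isotropic over every residue field of the Artinian ring $S\otimes_RF$. The computation in Step 1 of Section 4 lifts an isotropic vector through the nilradical. ∎

**Proposition 7.2.** *There are a regular local ring $R$, a cubic étale $R$-algebra $S$ with one generator, and a quadratic form $q$ on $R^4$, such that $\mathbb H$ is an orthogonal summand of $q_S$ but not of $q$.*

*Proof.* Let $k'=k(\theta)$ be a separable cubic field extension. Let $p\in\mathbb P^3_k$ be the closed point $(1:\theta:\theta^2:0)$. The quadratic forms vanishing at $p$ form an affine space $B$ of dimension 7. Their only common zero is $p$, because its three geometric points are not collinear.

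Let $o\in B$ be the form $x_0x_3$. Put $R=\mathcal O_{B,o}$ and $S=R\otimes_kk'$, and let $q$ be the tautological form. Then $(1,\theta,\theta^2,0)\in X(S)$.

Let $W\subset B\times\mathbb P^3$ be the universal quadric, with hyperplane class $h$. The complement of $B\times p$ in $W$ is a vector bundle of rank 6 over $\mathbb P^3\setminus p$. By the localization sequence and homotopy invariance [Fu, Prop. 1.8 and Thm. 3.3], the group $CH_7(W)$ is generated by $[B\times p]$ and $h^2$.

The fibre $W_o$ is the union of the planes $\Pi_1=\{x_3=0\}$ and $\Pi_2=\{x_0=0\}$, and $p\in\Pi_1\setminus\Pi_2$. The variety $W$ is smooth along $W_o$. Away from $p$ this follows from the bundle structure, and at $p$ the map $W\to B$ is smooth. So we can define a homomorphism
$$\delta\colon CH_7(W)\to\mathbb Z,\qquad\delta(\alpha)=\deg(\alpha\cdot\Pi_1)-\deg(\alpha\cdot\Pi_2).$$
We have $\delta(h^2)=0$ and $\delta([B\times p])=3$. So the image of $\delta$ is $3\mathbb Z$.

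An element of $X(R)$ would give a section of $W\to B$ near $o$ through a smooth rational point of $W_o$. Its closure would meet one of the two planes transversally in that point and would miss the other. Its class would have $\delta=\pm1$, which is impossible. ∎

In this example the quadric over $R$ is geometrically regular over $k$, and $q$ is isotropic over $\operatorname{Frac}R$ by Springer's theorem. So (I) cannot be dropped from Theorem C(2) either.

Finally, the rank condition in Theorem A(3) is needed. Let $S$ be the semilocal ring of $\mathbb Q[t]$ at $t=\pm1$, and let $R=\{g\in S:g(1)=g(-1)\}$. Then $S$ is an odd cover of $R$. The nonsingular form $x^2-t^2y^2$ is isotropic over $S$ but not over $R$, because $\pm t\notin R$.
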